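\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\rightthreetimes}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\mathop\mathrm{GL}\nolimits}
\renewcommand{\le}{\leqslant}

\title{Short proofs for Moufang semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We give short proofs of the two theorems of Grishkov and Zavarnitsine on
Moufang semidirect products. The loop of a rank two module is read off from a normal form
in a group with triality. The loop of an invariant subgroup of an alternative algebra is
realized by invertible elements of the same algebra over the dual numbers.

{\sc Keywords:} Moufang loops, semidirect products, triality, alternative algebras, dual numbers

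{\sc MSC2020:} 17D05, 20N05
\end{abstract}
\maketitle

\section{Introduction}

By a {\em Moufang semidirect product} we mean a Moufang loop whose elements are the pairs
$(m,u)$, with $m$ in a loop and $u$ in an abelian group, and whose multiplication is additive
in the second components. The two theorems of \cite{gz_mf} construct such products. The first
\cite[Theorem 12]{gz_mf} starts from a subgroup of $\GL_2(R)$ and identifies the resulting
loop with the loop of a certain group with triality. The second \cite[Theorem 15]{gz_mf}
starts from a loop $M$ of invertible elements of an alternative algebra $A$ and an invariant
additive subgroup $U$ of $A$. We prove both at full strength, as Theorems \ref{gd} and \ref{sd}.
The proofs are independent of each other and use no lemma of \cite{gz_mf}. They rest on two
standard facts: a group with triality determines a Moufang loop, and alternative algebras
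satisfy the Moufang identities.

The original proof of the first theorem combines a triality criterion from \cite{gz_abc},
a general multiplication formula for groups with triality, and a calculation with matrix
entries. We need none of these. We write the elements of the loop in a normal form for which
the triality identity telescopes and a product takes four lines to compute. The Zorn matrix
model of \cite[Lemma 13]{gz_mf} is another way to see that this loop is Moufang, but it does
not give the identification with the loop of the group with triality.

The original proof of the second theorem expands the Moufang law and compares its two sides
by means of several operator identities. We observe instead that the given multiplication is
that of the elements $m(1+\ve u)$ of the alternative algebra $A[\ve]$, where $\ve^2=0$.
The Moufang law then needs no verification.

The idea behind this observation is classical. Dual numbers are the usual way to form
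the tangent group of an algebraic group, and $A[\ve]$ is a split null extension in the sense of
Eilenberg \cite{eil}. Loginov \cite{log}, \cite[Section 3]{log2} modelled linear representations
of Moufang loops on such extensions; up to a change of coordinates, his regular representation
is the case of Theorem \ref{sd} where $U$ is the subalgebra generated by $M$. Figula and Nagy
\cite[Section 4]{fn} obtain a formula of the same shape as (\ref{m_a}) for the tangent bundle of
a differentiable loop. What we add is the application of this idea to an arbitrary invariant
subgroup $U$. Apart from \cite{gz_mf}, we know of no earlier proof of either theorem in full.

\section{Preliminaries}

Throughout, $R$ is a commutative associative ring with $1$, operators act on the right,
and $xy\cdot z$ stands for $(xy)z$. In a group, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$.
A loop is {\em Moufang} if it satisfies $xy\cdot zx=(x\cdot yz)x$.

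Let $S=\la\rho,\s\mid\rho^3=\s^2=(\rho\s)^2=1\ra$ act on a group $K$ by automorphisms, and put
$\M(K)=\{x^{-1}x^\s\mid x\in K\}$. One says that $K$ {\em has triality} if
$mm^\rho m^{\rho^2}=1$ for every $m\in\M(K)$. In that case the operation
\begin{equation}\label{loop_mult}
m.n=m^{-\rho}\,n\,m^{-\rho^2}
\end{equation}
makes $\M(K)$ a Moufang loop with identity $1$. This is proved in \cite{gz_tri} and goes back
to Doro \cite{dor}.

An $R$-algebra $A$ is {\em alternative} if $x\cdot xy=x^2y$ and $yx\cdot x=yx^2$ for all
$x,y\in A$. Such an algebra satisfies the flexible law $xy\cdot x=x\cdot yx$ and the Moufang
identities
\begin{equation}\label{mou}
x(y\cdot xz)=(xyx)z,\qquad (zx\cdot y)x=z(xyx),\qquad xy\cdot zx=(x\cdot yz)x,
\end{equation}
see \cite[Chap.~2]{she}. By flexibility, the operators $L_x:a\mapsto xa$ and $R_x:a\mapsto ax$
commute.

Suppose that $A$ has a unit, and let $A^\times$ be its loop of invertible elements. We recall why
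\begin{equation}\label{ip}
L_{x^{-1}}=L_x^{-1},\qquad R_{x^{-1}}=R_x^{-1}\qquad (x\in A^\times).
\end{equation}
If $xy=yx=1$ then (\ref{mou}) gives $xy^2x=xy\cdot yx=1$ and $L_xL_{y^2}L_x=L_1$. Thus $L_x$ is
bijective, and $L_xL_yL_x=L_x$ yields $L_y=L_x^{-1}$. The argument for $R_x$ is symmetric.
By (\ref{mou}) and (\ref{ip}), every nonempty set of invertible elements that is closed under
multiplication and inversion is a Moufang loop.

\section{A normal form in wreathlike triality groups}

Let $G$ be a group and let $V$ be a right $RG$-module, with the action denoted by $\circ$.
The group $T=G\times G\times G$ acts factorwise on $W=V\otimes_R V\otimes_R V$, and we form the
semidirect product $\Gamma=T\rd W$. Inside $\Gamma$, the addition of $W$ is written as
multiplication and the action of $T$ is conjugation. We let $S$ act on $\Gamma$ by permuting the
three positions in both $T$ and $W$:
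$$
\rho:(a,b,c)\mapsto(c,a,b),\qquad \s:(a,b,c)\mapsto(b,a,c).
$$
For $g\in G$, write $g_1=(g,1,1)$, $g_2=(1,g,1)$, $g_3=(1,1,g)$. Then $\rho$ raises the index
by $1$ modulo $3$, and $g_1^\s=g_2$.

\begin{lem}\label{nf} In the above notation,
\begin{enumerate}
\item[$(i)$] the map $(g,z)\mapsto g_1^{-1}zg_2$ is a bijection from $G\times\M(W)$ onto
$\M(\Gamma)$;
\item[$(ii)$] $\Gamma$ has triality if and only if $W$ does.
\end{enumerate}
\end{lem}
\begin{proof} $(i)$ Since $(a,b,c)=(b,b,c)(b^{-1}a,1,1)$ and $W$ is normal, the elements of
$\Gamma$ are the products $x=twg_1$ with $t=t^\s\in T$, $w\in W$, $g\in G$. For such a product,
$x^{-1}x^\s=g_1^{-1}(w^{-1}w^\s)g_2$. The image of $g_1^{-1}zg_2$ in $T$ determines $g$, and hence
$z$ is determined as well.

$(ii)$ For $m=g_1^{-1}zg_2$, we have
\[
mm^\rho m^{\rho^2}=(g_1^{-1}zg_2)(g_2^{-1}z^\rho g_3)(g_3^{-1}z^{\rho^2}g_1)
=g_1^{-1}(zz^\rho z^{\rho^2})g_1. \qedhere
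\]
\end{proof}

\begin{thm}\label{gd} Let $G\le\GL_2(R)$ act naturally on $V=R^2$. The set $G\times V$ with
the multiplication
\begin{equation}\label{m_g}
(g,u)\cdot(h,w)=(gh,\ u\circ(\det h)gh^{-2}g^{-1}+w\circ[h^{-1},g^{-1}])
\end{equation}
is a Moufang loop $G\rd V$. Its identity is $(1,0)$, and
$$
(g,u)^{-1}=(g^{-1},-u\circ(\det g)^{-1}g^2).
$$
Furthermore, $\Gamma$ has triality and $G\rd V\cong\M(\Gamma)$.
\end{thm}
\begin{proof} Let $e,f$ be a basis of $V$. For $v\in V$, define elements of $W$ by
$$
\la v\ra_3=(e\otimes f-f\otimes e)\otimes v,\qquad
\la v\ra_1=\la v\ra_3^{\rho},\qquad \la v\ra_2=\la v\ra_3^{\rho^2}.
$$
Applying $\s-1$ to the basis tensors shows that $v\mapsto\la v\ra_3$ is a bijection from $V$ onto
$\M(W)$, as was noted in \cite{gz_mf}. For $g\in G$, the following relations hold in $\Gamma$:
\begin{align}
\la v\ra_i\,g_i&=g_i\,\la v\circ g\ra_i\qquad(i=1,2,3),\label{r1}\\
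(g_1g_2)\la v\ra_3(g_1g_2)^{-1}&=\la(\det g)^{-1}v\ra_3,\label{r2}\\
\la v\ra_1\la v\ra_2\la v\ra_3&=1.\label{r3}
\end{align}
Indeed, (\ref{r1}) holds because $v$ occupies position $i$ in $\la v\ra_i$, and (\ref{r2}) holds
because $g\otimes g$ multiplies $e\otimes f-f\otimes e$ by $\det g$. The left-hand side of
(\ref{r3}) is the signed sum of the six permutations of $e\otimes f\otimes v$, which is linear
in $v$ and vanishes for $v=e$ and $v=f$.

By (\ref{r3}), $W$ has triality. Lemma \ref{nf} now shows that $\Gamma$ has triality and that each
element of the Moufang loop $\M(\Gamma)$ is uniquely of the form
$\mu(g,u)=g_1^{-1}\la u\ra_3\,g_2$ with $g\in G$, $u\in V$.

To multiply $\mu(g,u)$ by $\mu(h,w)$, put $k=gh$, $x=u\circ k^{-1}$, $y=(\det g)^{-1}w$.
As $g_2h_1^{-1}=k_1^{-1}(g_1g_2)$ and $h_2g_1^{-1}=(g_1g_2)^{-1}k_2$, we get
\begin{align*}
\mu(g,u).\mu(h,w)
&=g_3^{-1}\la-u\ra_1\,g_2h_1^{-1}\la w\ra_3\,h_2g_1^{-1}\la-u\ra_2\,g_3
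&&\text{by (\ref{loop_mult})}\\
&=g_3^{-1}\la-u\ra_1\,k_1^{-1}\la y\ra_3\,k_2\,\la-u\ra_2\,g_3
&&\text{by (\ref{r2})}\\
&=k_1^{-1}g_3^{-1}\la-x\ra_1\la y\ra_3\la-x\ra_2\,g_3k_2
&&\text{by (\ref{r1})}\\
&=k_1^{-1}\la(x+y)\circ g\ra_3\,k_2
&&\text{by (\ref{r3}), (\ref{r1})}.
\end{align*}
In terms of the homomorphism $g\mapsto\hat g=(\det g)^{-1}g$ from $G$ to $\GL_2(R)$, this reads
$$
\mu(g,u).\mu(h,w)=\mu(gh,\ u\circ h^{-1}+w\circ\hat g).
$$
Therefore the bijection $\Phi:(g,u)\mapsto\mu(g,u\circ\hat g)$ from $G\times V$ onto $\M(\Gamma)$
satisfies
$$
\Phi(g,u).\Phi(h,w)=
\Phi\bigl(gh,\ u\circ\hat gh^{-1}\hat h^{-1}\hat g^{-1}
+w\circ\hat h\hat g\hat h^{-1}\hat g^{-1}\bigr).
$$
After the scalars are collected, the pair on the right is exactly (\ref{m_g}). So $G\rd V$ is
a Moufang loop isomorphic to $\M(\Gamma)$. Its identity is $(1,0)$ because $\Phi(1,0)=1$.
For $h=g^{-1}$, the second component of (\ref{m_g}) is $u\circ(\det g)^{-1}g^2+w$, which gives
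the inverse.
\end{proof}

{\em Remark 1.\/} Lemma \ref{nf}$(ii)$ says that, for an arbitrary $RG$-module $V$, the group
$\Gamma$ has triality exactly when the signed sum of the six permutations annihilates $W$.
For $R\ne0$ and $V$ free of rank $n$, this means $n\le2$, which is the criterion of
\cite[Lemma 11]{gz_mf}.

\section{Embedding in an algebra over the dual numbers}

Let $A$ be an alternative $R$-algebra with unit. For $m,n\in A^\times$, consider the operators
$$
T_m=L_m^{-1}R_m,\qquad L_{n,m}=L_nL_mL_{mn}^{-1},\qquad D_{m,n}=L_mR_nL_{mn}^{-1}
$$
on $A$. Since $L_m$ and $R_m$ commute, we have $T_m^{-1}=T_{m^{-1}}$ by (\ref{ip}), and the three
definitions say that, for all $a\in A$,
\begin{equation}\label{def}
am=m(aT_m),\qquad m\cdot na=mn\cdot(aL_{n,m}),\qquad ma\cdot n=mn\cdot(aD_{m,n}).
\end{equation}

Let $A[\ve]=A\oplus\ve A$ be the algebra with multiplication
$$
(a+\ve b)(c+\ve d)=ac+\ve(bc+ad).
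$$
It is a scalar extension of $A$ and hence alternative. Explicitly, for $x=a+\ve b$ and $c\in A$,
the coefficient of $\ve$ in $x\cdot xc-x^2c$ is $a\cdot bc+b\cdot ac-(ab+ba)c$, which vanishes by
the left alternative law for $a$, $b$, and $a+b$; the right law is symmetric.

\begin{thm}\label{sd} Let $M$ be a subloop of $A^\times$, and let $U$ be an additive subgroup
of $A$ such that $UT_m\subseteq U$ and $UL_{n,m}\subseteq U$ for all $m,n\in M$.
The set $M\times U$ with the multiplication
\begin{equation}\label{m_a}
(m,u)\cdot(n,w)=(mn,\ uD_{m,n}+wL_{n,m})
\end{equation}
is a Moufang loop $M\rd U$. Its identity is $(1,0)$, and
$$
(m,u)^{-1}=(m^{-1},-uT_m^{-1}).
$$
Furthermore, $\theta:(m,u)\mapsto m+\ve\,mu$ embeds $M\rd U$ in $A[\ve]^\times$.
\end{thm}
\begin{proof} To see that (\ref{m_a}) is an operation on $M\times U$, put $k=n^{-1}m$ and
$v=uL_{m,n^{-1}}\in U$. Then $n^{-1}\cdot mu=kv$, and (\ref{ip}), (\ref{mou}), (\ref{def}) give
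$$
mu\cdot n=(n\cdot kv)n=nk\cdot vn=m\cdot n(vT_n)=mn\cdot(vT_nL_{n,m}).
$$
Hence $uD_{m,n}=vT_nL_{n,m}\in U$.

The map $\theta$ is injective by (\ref{ip}), and $\theta(1,0)=1$. It is multiplicative, since by
(\ref{def})
$$
(m+\ve\,mu)(n+\ve\,nw)=mn+\ve(mu\cdot n+m\cdot nw)=\theta(mn,\ uD_{m,n}+wL_{n,m}).
$$
Finally, $-uT_m^{-1}=-uT_{m^{-1}}$ lies in $U$, and
$$
\theta(m^{-1},-uT_{m^{-1}})=m^{-1}-\ve\,um^{-1}.
$$
This is a two-sided inverse of $m+\ve\,mu$, because $mu\cdot m^{-1}=m\cdot um^{-1}$ and
$m^{-1}\cdot mu=u=um^{-1}\cdot m$. Thus the image of $\theta$ is a set of invertible elements of
the alternative algebra $A[\ve]$ that is closed under multiplication and inversion.
It is therefore a Moufang loop, and all the assertions follow.
\end{proof}

{\em Remark 2.\/} The first paragraph of the proof is a one-line derivation of the factorization
$D_{m,n}=L_{m,n^{-1}}T_nL_{n,m}$, which is due to Grishkov and Zavarnitsine
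\cite[Lemmas 5$(v)$, 14$(i)$]{gz_mf}. The other three operator identities of
\cite[Lemma 14]{gz_mf} are not needed.

\end{document}
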